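\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\while}[2]{\textbf{while } (#1) \textbf{ do } #2}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{Extending Completeness: Runtime and Size Bounds for Loops with Arbitrary Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Runtime and Size Bounds for Loops with Arbitrary Eigenvalues}
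\institute{}

\begin{document}
\maketitle

\begin{abstract}
Polynomial runtime bounds and finite size bounds are known to be computable for terminating solvable loops if every eigenvalue has a rational power. We extend this result to all solvable loops whose eigenvalues have real powers, and to all solvable loops with purely exponential closed forms and arbitrary eigenvalues. We show that these are \emph{exactly} the solvable updates for which the runtime on terminating inputs is polynomial under every guard with parameters. Moreover, we compute bounds for \emph{all} terminating linear loops with conjunctive guards. With $d$ variables, their runtime is bounded by a polynomial of degree $\max(1,\lfloor d/2\rfloor)$, and this degree is optimal for every $d$.
\end{abstract}

\section{Introduction}

Most tools for complexity analysis rely on incomplete techniques like ranking functions, e.g., \cite{BG17,BEFFG16}. For single loops, there are also complete techniques to decide termination \cite{Tiw04,Bra06,OSW15,HOW19} and to infer bounds \cite{HFG20,LG23,LMG24}. In particular, Lommen and Giesl \cite[Thm.~23]{LG23} proved that polynomial runtime bounds and finite size bounds are computable for all terminating \emph{prs loops}, i.e., solvable loops where each eigenvalue has a rational power. In this paper, we study how far this restriction can be lifted. As an example, consider the loop
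\begin{equation}\label{loop:rot}
\while{x_3x_2^2>x_1^2}{(x_1,x_2,x_3)\leftarrow(3x_1-4x_2,\;4x_1+3x_2,\;x_3)}.
\end{equation}
It multiplies $x_1+\im x_2$ by $3+4\im$, a number without real powers. The loop terminates, because the direction of $x_1+\im x_2$ eventually gets close to the real axis. But if one kept applying the update, then the guard would in general change its truth value infinitely often, even along every arithmetic progression. So the approach of \cite{HFG20,LG23,LMG24}, which bounds the time until the guard stabilizes, is not applicable.

We call an update \emph{periodic real} if all bases of the exponentials in its closed form have a real power, and \emph{semisimple} if the number of iterations only occurs in the exponents of the closed form. A loop is \emph{polyhedral} if its update is affine and its guard is a conjunction of linear inequations. Our results are as follows.
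\begin{enumerate}[(a)]
\item Polynomial runtime bounds and finite size bounds are computable for all terminating loops with periodic real or semisimple updates (Thm.~\ref{thm:sep}). This includes all prs loops and \eqref{loop:rot}.
\item For such updates, the runtime is polynomial on all terminating inputs, even if the loop diverges on other inputs. For \emph{every} other solvable update, this is false for a suitable guard with two parameters (Thm.~\ref{thm:dich}).
\item For terminating polyhedral loops, no condition on the update is needed. Here, one can compute a runtime bound of degree $\max(1,\lfloor d/2\rfloor)$, where $d$ is the number of variables, and this degree is attained (Thm.~\ref{thm:poly} and \ref{thm:lower}).
\end{enumerate}
The loops constructed for (b) are not known to terminate on all inputs. So we do not settle unconditionally whether every \emph{terminating} solvable loop has a polynomial runtime bound. We give a counterexample under the assumption that one explicit real number has two properties shared by almost all reals (Thm.~\ref{thm:barrier}).

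\paragraph{Structure}
In Sect.~\ref{sec:closed}, we derive a candidate for a runtime bound from the closed form of any solvable loop, and Sect.~\ref{sec:sep} presents a class of loops where it is correct. Sect.~\ref{sec:poly} deals with polyhedral loops and Sect.~\ref{sec:limits} contains the negative results. We conclude and discuss related work in Sect.~\ref{sec:concl}. The proofs are given in App.~\ref{app}.

\section{Runtime Bounds by Closed Forms}\label{sec:closed}

The goal of this section is Thm.~\ref{thm:phases}, which holds for all solvable loops. We first recall the setting of \cite{LG23}, writing states as vectors $x\in\ZZ^d$.

A \emph{loop} $(\varphi,\eta)$ has an \emph{update} $\eta:\ZZ^d\to\ZZ^d$ given by integer polynomials, and a \emph{guard} $\varphi$ that combines atoms $g>0$ with $g\in\QQ[x]$ by $\wedge$ and $\vee$. Let $\GG$ be the set of these polynomials $g$. For $g\in\ZZ[x]$, the negation of $g>0$ is $1-g>0$. So by quantifier elimination, guards can express every semialgebraic condition with real algebraic coefficients. The \emph{runtime} $\rc(x)\in\NN\cup\{\omega\}$ is the least $n$ such that $\varphi(\eta^n(x))$ is false, and the loop \emph{terminates} if $\rc(x)<\omega$ for all $x\in\ZZ^d$.

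Let $\sz{x}=2+|x_1|+\dots+|x_d|$. A \emph{polynomial runtime bound} is a bound $\rc(x)\le\sz{x}^C$ for all $x$. A \emph{finite size bound} is an expression built from natural numbers, the $|x_i|$, sums, products, and exponentials that bounds the absolute values of the entries of $\eta^n(x)$ for all $n\le\rc(x)$. We write $\Alg$ for the algebraic numbers, $\TT=\RR/\ZZ$, $\ee(t)=\exp(2\pi\im t)$, and $\|t\|$ for the distance from $t$ to $\ZZ$.

\begin{definition}[Solvable Loops, see \cite{LG23}]
An update is \emph{solvable} if the variables can be split into blocks $S_1,\dots,S_m$ such that each block is updated by $x_{S_i}\leftarrow A_ix_{S_i}+p_i$, where $A_i$ is an integer matrix and $p_i$ is a vector of integer polynomials in the variables of $S_1,\dots,S_{i-1}$. Its \emph{eigenvalues} are those of the $A_i$. A loop is solvable if its update is.
\end{definition}

By \cite[Thm.~16]{LG23}, for a solvable update one can compute an $n_0\in\NN$ and, for every $g\in\QQ[x]$, a \emph{closed form}
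\begin{equation}\label{eq:closed}
g(\eta^n(x))=\sum\nolimits_{(b,a)}\alpha_{b,a}(x)\cdot n^a\cdot b^n\qquad\text{for all }n\ge n_0.
\end{equation}
The sum is finite, with $a\in\NN$, $b\in\Alg\setminus\{0\}$, and $\alpha_{b,a}\in\Alg[x]\setminus\{0\}$. The \emph{bases} $b$ are (possibly empty) products of eigenvalues. The closed form is unique, as the sequences $n^ab^n$ are linearly independent. By \cite[Thm.~7]{LG23}, closed forms and a polynomial runtime bound yield a computable finite size bound, which is at most exponential in a polynomial. Thus, we can focus on runtime bounds.

We now separate growth from rotation in \eqref{eq:closed}. Let $\Gamma$ be the group generated by the numbers $b/|b|$ for the bases $b$ of all $g\in\GG$, and let $p$ be the order of its torsion subgroup. The $p$-th powers of the elements of $\Gamma$ form a free abelian group with a basis $\ee(\theta_1),\dots,\ee(\theta_s)$, where $s\ge0$. Both $p$ and such a basis are computable, since the multiplicative relations among algebraic numbers are computable \cite{Mas88}. Let $\theta=(\theta_1,\dots,\theta_s)$. Then $b^p=|b|^p\,\ee(h\cdot\theta)$ for some $h\in\ZZ^s$. So for each \emph{offset} $j\in\{n_0,\dots,n_0+p-1\}$, each $g\in\GG$, and all $k\ge1$ we obtain
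\begin{equation}\label{eq:normal}
g(\eta^{pk+j}(x))=\sum\nolimits_{(\rho,a)}\rho^k\cdot k^a\cdot f_{\rho,a}(x,k\theta).
\end{equation}
Here, the $\rho$ are positive and algebraic, and $f_{\rho,a}(x,t)$ is a finite sum $\sum_h\alpha_h(x)\,\ee(h\cdot t)$ with $\alpha_h\in\Alg[x]$ and $t\in\TT^s$. After taking real parts, all $f_{\rho,a}$ are real-valued.

\begin{definition}[Leading Functions and Exit Phases]\label{def:phase}
Fix a state $x$ and an offset $j$. The \emph{leading function} $F_g:\TT^s\to\RR$ of $g\in\GG$ is $f_{\rho,a}(x,\cdot)$ for the lexicographically largest $(\rho,a)$ in \eqref{eq:normal} with $f_{\rho,a}(x,\cdot)\not\equiv0$. If there is no such pair, then $F_g\equiv0$. A point $t\in\TT^s$ is \emph{regular} if $F_g(t)\ne0$ for all $g$ with $F_g\not\equiv0$. A regular $t$ is an \emph{exit phase} if $\varphi$ becomes false when replacing each atom $g>0$ by $F_g(t)>0$. We say that $x$ \emph{has an exit phase} if there is one for some offset.
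\end{definition}

\begin{example}
For \eqref{loop:rot}, let $z=x_1+\im x_2$ and $\ee(\theta)=(3+4\im)/(3-4\im)$. This is not an algebraic integer and thus, not a root of unity. We have $p=s=1$, $j=0$, and for $g=x_3x_2^2-x_1^2$ we get $g(\eta^k(x))=25^k\cdot F_g(k\theta)$ where
\[F_g(t)=\tfrac12(x_3-1)\,|z|^2-\tfrac12(x_3+1)\re(z^2\,\ee(t)).\]
Any $t$ with $z^2\,\ee(t)=|z|^2$ is an exit phase: we have $F_g(t)=-|z|^2$, and $F_g\equiv0$ if $z=0$.
\end{example}

Since $x$ consists of integers, any combination of signs that the leading functions attain at a regular point is also attained with an inverse polynomial margin.

\begin{lemma}[Margins]\label{lem:margin}
For every solvable loop one can compute a $c'\in\NN$ such that for all states $x$, all offsets, and all regular $t$, there is a $t'\in\TT^s$ with $\sgn(F_g(t))\cdot F_g(t')\ge\sz{x}^{-c'}$ for all $g\in\GG$ with $F_g\not\equiv0$.
\end{lemma}

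So if there are exit phases, then they fill a box of inverse polynomial width. By Baker's theorem, $k\theta$ enters every such box after polynomially many steps.

\begin{theorem}[Runtime Bounds via Exit Phases]\label{thm:phases}
For every solvable loop one can compute a $C\in\NN$ such that the following holds for all $x\in\ZZ^d$.
\begin{enumerate}[(a)]
\item If $x$ has an exit phase, then $\rc(x)\le\sz{x}^C$.
\item Otherwise, the set of all $n$ where $\varphi(\eta^n(x))$ is false has density $0$.
\end{enumerate}
\end{theorem}

\section{Size and Runtime Bounds for Separated Loops}\label{sec:sep}

Next, we present a class of loops where the set in Thm.~\ref{thm:phases}(b) is even finite. Then the loop diverges on $\eta^n(x)$ for large $n$. So if the loop terminates, then case (b) does not occur.

\begin{definition}[Separated Loops]
Let $\eta$ be solvable. A polynomial $g$ is \emph{periodic real} if for every base $b$ in \eqref{eq:closed} there is an $m\ge1$ with $b^m\in\RR$. It is \emph{semisimple} if only $a=0$ occurs in \eqref{eq:closed}. The update $\eta$ is periodic real (resp.\ semisimple) if all of $x_1,\dots,x_d$ are. A solvable loop is \emph{separated} if each $g\in\GG$ is periodic real or semisimple.
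\end{definition}

Both properties are decidable and preserved by sums and products. Hence, a loop with a periodic real or semisimple update is separated, whatever its guard.

\begin{example}
All prs loops and all solvable loops with real eigenvalues have periodic real updates. Every update $x\leftarrow Ax$ with a diagonalizable matrix $A$ is semisimple, so \eqref{loop:rot} is separated. Its update remains semisimple if we replace $x_3\leftarrow x_3$ by $x_3\leftarrow 2x_3+x_1^2$. If we add $x_4\leftarrow x_4-1$ to the update of \eqref{loop:rot} and the disjunct $x_4>0$ to its guard, then the update has neither property, but the loop is still separated.
\end{example}

For semisimple polynomials, the leading function exceeds the other addends of \eqref{eq:normal} unless it is exponentially small. The following consequence of a theorem of Evertse \cite{Eve84} rules this out. It is well known for a fixed $x$ (see, e.g., \cite[Appendix]{FH20}), but we also need the dependence on $x$.

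\begin{lemma}[Lower Bound for Exponential Sums]\label{lem:sums}
Let $\gamma_1,\dots,\gamma_m\in\Alg$ have absolute value $1$, where no $\gamma_i/\gamma_j$ with $i\ne j$ is a root of unity. Let $\alpha_1,\dots,\alpha_m\in\Alg[x]$ and $0<\beta<1$. Then there is a $C$ such that $|\sum_i\alpha_i(x)\gamma_i^k|\ge\beta^k$ holds for all $x\in\ZZ^d$ where some $\alpha_i(x)$ is non-zero and all integers $k\ge C\log\sz{x}$.
\end{lemma}

The constant in Lemma~\ref{lem:sums} is not effective. However, for terminating loops the lemma only serves to prove that the computable bound of Thm.~\ref{thm:phases} is correct.

\begin{theorem}[Completeness for Separated Loops]\label{thm:sep}
\begin{enumerate}[(a)]
\item Given a terminating separated loop, one can compute a polynomial runtime bound and a finite size bound.
\item For every separated loop there is a $C$ such that $\rc(x)<\omega$ implies $\rc(x)\le\sz{x}^C$.
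\end{enumerate}
\end{theorem}

An algorithm for the constant in (b), applied to the guard $x_1\ne0$, would decide whether a simple linear recurrence sequence has a zero. This case of the Skolem problem is open.

\section{Size and Runtime Bounds for Polyhedral Loops}\label{sec:poly}

Now we turn to the loops for which termination over $\ZZ$ was shown to be decidable in \cite{HOW19}. In general, they are not separated.

\begin{definition}[Polyhedral Loops]
A loop is \emph{polyhedral} if its update is $x\leftarrow Ax+b$ with $A\in\ZZ^{d\times d}$ and $b\in\ZZ^d$, and its guard is a conjunction of atoms $g>0$ with $\deg g\le1$. Let $D(A)$ be the largest degree over $\QQ$ of an eigenvalue of $A$ that has a Jordan block of size at least $2$, where $D(A)=1$ if there is no such eigenvalue.
\end{definition}

All conjugates of such an eigenvalue are multiple roots of the characteristic polynomial. Thus, $D(A)\le\max(1,\lfloor d/2\rfloor)$.

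The idea for polyhedral loops is as follows. If a run is long, then for each atom, one of the dominant addends of its closed form has a positive base and a positive coefficient. Oscillating addends of the same growth may still end the run. But we can damp them by passing to an integer affine combination of the states $x,\eta(x),\eta^2(x),\dots$, and this leads to a non-terminating run.

\begin{theorem}[Completeness for Polyhedral Loops]\label{thm:poly}
Given a terminating polyhedral loop, one can compute a finite size bound and a $C\in\NN$ such that
\[\rc(x)\;\le\;C\cdot\sz{x}^{D(A)}\;\le\;C\cdot\sz{x}^{\max(1,\lfloor d/2\rfloor)}\qquad\text{for all }x\in\ZZ^d.\]
\end{theorem}

For triangular matrices we have $D(A)=1$, in accordance with the linear bounds of \cite{HFG20}. With irrational eigenvalues, the runtime can be super-linear.

\begin{example}
Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and consider the following loop with $u,v\in\ZZ^2$:
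\[\while{u_1>0\wedge v_1>0}{(u,v)\leftarrow(B(u-v),\;Bv)}.\]
After $n$ iterations, the state is $(B^n(u-nv),B^nv)$. The eigenvalues of $B$ are $\rho=(3+\sqrt5)/2$ and $\rho^{-1}$. For $v\ne0$, we have $(B^nv)_1\sim c_v\rho^n$ with $c_v\ne0$, as the eigenspaces contain no non-zero integer vectors. The second atom eventually fails if $c_v<0$ and the first one if $c_v>0$. So the loop terminates.

For $w=(1,0)^T$ we have $(B^nw)_1=c\rho^n+c'\rho^{-n}$ with $c>c'>0$. The input $u=\lceil\rho^k\rceil w$, $v=B^{-k}w$ has size $O(\rho^k)$. Here, $v_1$ stays positive, and after $n$ iterations, $u_1\ge c\rho^{n+k}(1-n\rho^{-2k}-n\rho^{-2n})$. This is positive for $n\le\rho^{2k}/2$. Hence, the runtime is quadratic.
\end{example}

The example generalizes to totally real number fields of any degree.

\begin{theorem}[Optimality of the Degree]\label{thm:lower}
For every $d\ge1$, there is a terminating polyhedral loop with $d$ variables whose maximal runtime on inputs with $\sz{x}\le N$ is $\Theta(N^{\max(1,\lfloor d/2\rfloor)})$.
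\end{theorem}

Thm.~\ref{thm:sep}(a) and \ref{thm:poly} also carry over to programs. The proof of \cite[Thm.~45(b)]{LG23}, which computes finite bounds for \emph{simple integer programs}, only needs the prs property to get runtime and size bounds for the loops obtained by chaining the cycles of the program. So it applies whenever each of these loops terminates and is separated or polyhedral.

\section{Limits of Completeness for Solvable Loops}\label{sec:limits}

If a solvable update is neither periodic real nor semisimple, then a guard has access to both an irrational rotation and a counter. So it can wait until the rotation hits a target whose width shrinks like $1/n$. We show that the first hit can be very late. The difficulty is that the initial angle must be described by small integers, although it has to be accurate on the much finer scale of the hit. Therefore, we take the angles from a curve $\psi$ and use estimates for exponential sums.

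\begin{lemma}[Late Hits]\label{lem:late}
Let $\theta\in\RR$ where $\ee(\theta)$ is algebraic and not a root of unity. Let $\psi(t)=\sum_{i\ge0}\psi_it^{-i}$ be a non-constant real series that converges for large $t$. Then there is a $K_0\in\NN$ such that for every integer $K\ge K_0$, there are arbitrarily large $N\in\NN$ and integers $m\in(N,2N]$ with the following property. For
\[y=\lceil\log N\rceil^4\qquad\text{and}\qquad\Delta(n)=(n+N^{K_0})\cdot\|n\theta+\psi(m)\|,\]
we have $\Delta(n)>1/y$ for all $0\le n\le N^K$, but $\Delta(n)\le1/y^2$ for some $n>N^K$.
\end{lemma}

\begin{example}
The effect already occurs with linear arithmetic. Let $\lambda=3+4\im$, $w=x_1+\im x_2$, $z=x_3+\im x_4$, and consider
\[\while{x_2>x_5\vee-x_2>x_5}{(w,z,x_5)\leftarrow(\lambda(w+z),\;\lambda z,\;5x_5)}.\]
We apply Lemma~\ref{lem:late} to $\theta=\arg(\lambda)/\pi$ and $\psi(t)=\arctan(1/t)/\pi$, and start with $z=y(m+\im)$, $w=N^{K_0}z$, and $x_5=m$. After $n$ iterations, $|x_2|/x_5$ equals $y(n+N^{K_0})\frac{|m+\im|}{m}|\sin\pi(n\theta+\psi(m))|$, which is between $2y\Delta(n)$ and $2\pi y\Delta(n)$. So for large $N$, this input has size at most $N^{K_0+2}$ and a finite runtime above $N^K$, where $K$ is arbitrary.
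\end{example}

Together with Thm.~\ref{thm:sep}(b), Lemma~\ref{lem:late} yields an exact characterization. Let $\eta^+$ extend $\eta$ by two \emph{parameters} $y_1,y_2$, i.e., by two variables that are never modified.

\begin{theorem}[Dichotomy for Solvable Updates]\label{thm:dich}
For every solvable update $\eta$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\eta$ is periodic real or semisimple.
\item For every loop $(\varphi,\eta^+)$, there is a $C$ such that $\rc(x)<\omega$ implies $\rc(x)\le\sz{x}^C$ for all $x\in\ZZ^{d+2}$.
\end{enumerate}
\end{theorem}

Finally, we consider solvable loops that terminate on all inputs. Let $\xi$ be a non-real cube root of $2$, $\lambda=\xi-1$, and $\theta_0=\arg(\lambda)/\pi$. The norm of $z=x_1+x_2\xi+x_3\xi^2$ is $\mathrm{Nm}(z)=x_1^3+2x_2^3+4x_3^3-6x_1x_2x_3$. The following loop has an affine update and a semialgebraic guard:
\begin{equation}\label{loop:barrier}
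\begin{array}{l}
\textbf{while }(\mathrm{Nm}(z)=1\;\wedge\;x_5>0\;\wedge\;x_4\cdot x_5\cdot|z/\overline z-1|>1)\\
\qquad\textbf{do }(z,x_4,x_5)\leftarrow(\lambda z,\;x_4+1,\;x_5).
\end{array}
\end{equation}

\begin{theorem}[A Conditional Counterexample]\label{thm:barrier}
The number $\theta_0$ is irrational. If its continued fraction has unbounded partial quotients, then \eqref{loop:barrier} terminates. If its irrationality exponent is $2$, then \eqref{loop:barrier} has no polynomial runtime bound.
\end{theorem}

Almost all real numbers have both properties. So extending Thm.~\ref{thm:sep}(a) to all solvable loops would prove that $\theta_0$ is exceptional. While there is recent progress on irrationality exponents of quotients of logarithms (e.g., \cite{Chu26}), we know of no method to show that the partial quotients of $\theta_0$ are unbounded.

\section{Conclusion and Related Work}\label{sec:concl}

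\paragraph{Conclusion}
We showed that the computation of runtime and size bounds is complete for terminating separated loops and for terminating polyhedral loops, and determined the optimal degree for the latter. Moreover, we characterized the solvable updates whose terminating runs always have polynomial length. It remains open to make Thm.~\ref{thm:barrier} unconditional, and to determine whether all terminating solvable loops have finite size bounds.

\paragraph{Related Work}
Polynomial bounds on the terminating runs of triangular weakly non-linear loops are due to Hark, Frohn, and Giesl \cite{HFG20}. They were lifted to prs loops and used for size bounds in \cite{LG23}. The journal version \cite{LMG24} adds, among other things, logarithmic bounds for a subclass, but its completeness theorem is also restricted to prs loops. Constant runtime over $\RR$ and $\QQ$ is decided in \cite{FGGL26} for conjunctive linear loops with real eigenvalues. Termination of linear loops is decidable for arbitrary eigenvalues \cite{Tiw04,Bra06,HOW19}, and over $\RR$ even for non-deterministic updates \cite{KOW26}. From this line of work we take the idea of looking for eventually non-terminating states, and Step~1 in the proof of Thm.~\ref{thm:poly} is a quantitative form of an argument of Braverman \cite{Bra06}. Describing the signs of a fixed recurrence sequence by an orbit on a torus is standard (e.g., \cite{BG07}), and it was combined with results on $S$-units in \cite{OW14b,OSW15,AKKOW21}. Our contribution in Sect.~\ref{sec:closed} and \ref{sec:sep} is a bound that is polynomial in the initial state and computable for terminating loops. Thm.~\ref{thm:barrier} is modeled on the Diophantine hardness results of Ouaknine and Worrell \cite{OW14a}.

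\appendix
\section{Proofs}\label{app}

We use the following four results from number theory.

\begin{description}
\item[(T1)] \emph{Linear forms in logarithms} \cite{BW93}. If $\theta\in\RR^s$ and $\ee(\theta_1),\dots,\ee(\theta_s)$ are algebraic and multiplicatively independent, then one can compute an integer $\kappa\ge1$ with $\|h\cdot\theta\|\ge H^{-\kappa}$ for all $H\ge2$ and all $h\in\ZZ^s$ with $0<|h|_\infty\le H$.

\item[(T2)] \emph{Erd\H{o}s--Tur\'an--Koksma inequality} \cite[Thm.~1.21]{DT97}. There are explicit constants $C_s\ge1$ such that for all $t_1,\dots,t_\ell\in\TT^s$, all integers $H\ge1$, and every box (i.e., product of arcs), the proportion of the $t_k$ in the box differs from its volume by at most
\[C_s\Bigl(\frac1H+\sum_{0<|h|_\infty\le H}\Bigl|\frac1\ell\sum_{k=1}^{\ell}\ee(h\cdot t_k)\Bigr|\Bigr).\]

\item[(T3)] \emph{Evertse's inequality} \cite[Thm.~2]{Eve84}. Let $\KK$ be a number field, with absolute values $|\cdot|_v$ normalized so that the product formula holds. Let $S$ be a finite set of places including the infinite ones, $m\ge1$, and $\varepsilon>0$. Then there is a $c>0$ such that for all $v\in S$ and all algebraic integers $w_1,\dots,w_m\in\KK$ without a vanishing non-empty subsum,
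\[\Bigl(\prod_{i=1}^m\prod_{v'\in S}|w_i|_{v'}\Bigr)\cdot|w_1+\dots+w_m|_v\;\ge\;c\cdot\max_i|w_i|_v\cdot W^{-\varepsilon},\]
where $W$ is the largest absolute value of a conjugate of some $w_i$.

\item[(T4)] \emph{Van der Corput's estimate} \cite[Thm.~5.9, 5.11, 5.13]{Tit86}. Let $k\ge2$, $Q=2^{k-1}$, $N\ge1$, and let $f$ be a smooth real function with $0<\Lambda\le|f^{(k)}|\le c\Lambda$ on $[N,2N]$. Then
\[\frac1N\sum_{N<m\le2N}\ee(f(m))=O_{k,c}\bigl(\Lambda^{1/(2Q-2)}+N^{-2/Q}\Lambda^{-1/(2Q-2)}\bigr).\]
\end{description}

\subsection{Proof of Lemma~\ref{lem:margin}}

There are finitely many choices for the offset, the set $\GG'$ of those $g$ with $F_g\not\equiv0$, the functions $f_g$ from \eqref{eq:normal} that yield the leading functions, and the signs $\sigma_g=\sgn(F_g(t))$. So it suffices to compute $c'$ for one such choice, where $\GG'\ne\varnothing$. Let
\[\mu(x)=\max_{t'\in\TT^s}\;\min_{g\in\GG'}\;\sigma_g\,f_g(x,t')\qquad\text{for }x\in\RR^d.\]
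We must ensure that $\mu(x)>0$ implies $\mu(x)\ge\sz{x}^{-c'}$ for $x\in\ZZ^d$.

Each $f_g$ is a polynomial in $x$, $\cos(2\pi t'_i)$, and $\sin(2\pi t'_i)$ with real algebraic coefficients. So by quantifier elimination, we can compute finitely many $P_i\in\ZZ[x,y]$ whose signs determine whether $y=\mu(x)$. Fix $x\in\ZZ^d$. Then $\mu(x)$ is a root of some $P_i(x,\cdot)$ that is not the zero polynomial, since otherwise all signs would be constant near $\mu(x)$. The coefficients of $P_i(x,\cdot)$ are integers of absolute value at most $\sz{x}^{c''}$ for a computable $c''\in\NN$. By Cauchy's bound, its non-zero roots have absolute value at least $1/(1+\sz{x}^{c''})$. Thus, we can take $c'=c''+1$.\qed

\subsection{Proof of Thm.~\ref{thm:phases}}

Fix $x$ and an offset $j$. If $F_g\equiv0$, then $g(\eta^{pk+j}(x))=0$ for all $k\ge1$. Otherwise, for the pair $(\rho,a)$ of Def.~\ref{def:phase} we have
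\[g(\eta^{pk+j}(x))=\rho^kk^a\,(F_g(k\theta)+E_g(k)),\]
where $E_g(k)$ is the sum of the terms $(\rho'/\rho)^kk^{a'-a}f_{\rho',a'}(x,k\theta)$ over the lexicographically smaller pairs $(\rho',a')$. Hence, we can compute a $c\in\NN$, independent of $x$, $j$, and $g$, such that $F_g$ is $\sz{x}^c$-Lipschitz for the maximum metric on $\TT^s$ and
\begin{equation}\label{eq:err}
|E_g(k)|\le\sz{x}^c/k\qquad\text{for all }k\ge1.
\end{equation}

(a) Let $t$ be an exit phase for the offset $j$, let $t'$ be as in Lemma~\ref{lem:margin}, and let $\delta=\frac13\sz{x}^{-c-c'}$. Suppose that $k\ge1/\delta$ and that $k\theta$ has distance at most $\delta$ from $t'$. Then $F_g(k\theta)+E_g(k)$ differs from $F_g(t')$ by at most $\frac23\sz{x}^{-c'}$. So each $g(\eta^{pk+j}(x))$ has the same sign as $F_g(t)$, and $\rc(x)\le pk+j$.

If $s=0$, we take $k=1/\delta$. Otherwise, let $H=\lceil3C_s\delta^{-s}\rceil$ and $\ell=3^sH^{s+\kappa+1}$, and consider the points $k\theta$ with $1/\delta\le k<1/\delta+\ell$. For $0<|h|_\infty\le H$, summing the geometric series and (T1) give $|\sum_k\ee(k\,h\cdot\theta)|\le\|h\cdot\theta\|^{-1}\le H^\kappa$. So the error in (T2) is at most $C_s(1/H+(3H)^sH^\kappa/\ell)=2C_s/H<\delta^s$. Thus, one of these points lies in the box of radius $\delta$ around $t'$. Hence, $\rc(x)\le p(1/\delta+\ell)+j\le\sz{x}^C$ for a computable $C$.

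(b) Let $x$ have no exit phase, and let $\varphi(\eta^{pk+j}(x))$ be false with $k\ge1$. Then
\begin{equation}\label{eq:small}
|F_g(k\theta)|\le|E_g(k)|\qquad\text{for some $g\in\GG$ with }F_g\not\equiv0,
\end{equation}
since otherwise $k\theta$ would be an exit phase. Let $\varepsilon>0$. By \eqref{eq:err}, if $k$ is large, then $k\theta$ lies in one of the closed sets $\{t\mid|F_g(t)|\le\varepsilon\}$ with $F_g\not\equiv0$. The points $k\theta$ are equidistributed by Weyl's theorem, so the upper density of these $k$ is at most the total measure of these sets. This measure tends to $0$ with $\varepsilon$, as the zeros of a non-zero trigonometric polynomial form a null set.\qed

\subsection{Proof of Lemma~\ref{lem:sums}}

Choose an integer $R\ge1$ and a number field $\KK\subset\CC$ such that the numbers $b_i=R\gamma_i$ and the coefficients of all $R\alpha_i$ are algebraic integers of $\KK$. Let $S$ consist of the infinite places and the places dividing some $b_i$. Given $x$, we discard all $i$ with $\alpha_i(x)=0$ and set $w_i=R\alpha_i(x)b_i^k$ and $X=\log\sz{x}$. All implied constants are independent of $x$ and $k$.

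For $v\in S$, the number $\log|R\alpha_i(x)|_v$ is bounded from above by $O(X)$. The sum of these numbers over $S$ is non-negative by the product formula, so they are all $O(X)$ in absolute value. Hence,
\[\log|w_i|_v=k\log|b_i|_v+O(X)\qquad\text{and}\qquad\sum\nolimits_{v\in S}\log|w_i|_v=O(X).\]
In (T3) we have $\log W=O(k+X)$. So for every $\varepsilon>0$, every $v\in S$, and every non-empty index set $I$ without vanishing subsum,
\begin{equation}\label{eq:evertse}
\log\Bigl|\sum\nolimits_{i\in I}w_i\Bigr|_v\;\ge\;k\cdot\max_{i\in I}\log|b_i|_v-\varepsilon k-O_\varepsilon(X).
\end{equation}

Suppose that $\sum_{i\in J}w_i=0$ for a minimal non-empty set $J$. Then $J$ contains two indices $i\ne j$. As $b_i/b_j$ is an $S$-unit but not a root of unity, there is a $v\in S$ with $|b_i|_v>|b_j|_v$ by Kronecker's theorem. For $I=J\setminus\{j\}$, the sum in \eqref{eq:evertse} is $-w_j$. We get $k(\log|b_i|_v-\log|b_j|_v-\varepsilon)\le O_\varepsilon(X)$, and thus $k=O(X)$ by choosing $\varepsilon$ small.

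So if $k\ge CX$ for a large $C$, then no subsum vanishes. Now we use \eqref{eq:evertse} for all indices and the place of the inclusion $\KK\subset\CC$. As $|b_i|=R$, this gives $\log|\sum_i\alpha_i(x)\gamma_i^k|\ge-\varepsilon k-O_\varepsilon(X)$ for every $\varepsilon>0$. The claim follows by taking $\varepsilon<\log(1/\beta)$ and increasing $C$.\qed

\subsection{Proof of Thm.~\ref{thm:sep}}

We show that there is a $C'$ such that for all $x$ without exit phase,
\begin{equation}\label{eq:tail}
\varphi(\eta^n(x))\text{ is true for all }n\ge\sz{x}^{C'}.
\end{equation}
It suffices to show that \eqref{eq:small} implies a polynomial bound on $k$.

If $g$ is periodic real, then $b/|b|$ is a root of unity for all its bases, so $b^p=|b|^p$. Hence, $F_g$ is a non-zero constant. Regular points exist, as they have full measure. So $|F_g|\ge\sz{x}^{-c'}$ by Lemma~\ref{lem:margin}, and \eqref{eq:err} and \eqref{eq:small} imply $k\le\sz{x}^{c+c'}$.

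If $g$ is semisimple, then only $a=0$ occurs in \eqref{eq:normal}. Hence, $|E_g(k)|\le\sz{x}^{O(1)}\beta^{2k}$ for some $\beta\in(0,1)$ independent of $x$. We have $F_g(k\theta)=\sum_h\alpha_h(x)\,\ee(h\cdot\theta)^k$, where the $\alpha_h$ come from one of the finitely many $f_{\rho,a}$ and some $\alpha_h(x)$ is non-zero. By multiplicative independence, no quotient $\ee(h\cdot\theta)/\ee(h'\cdot\theta)$ with $h\ne h'$ is a root of unity. So by Lemma~\ref{lem:sums}, either $k=O(\log\sz{x})$ or $|F_g(k\theta)|\ge\beta^k$. In the latter case, \eqref{eq:small} also gives $k=O(\log\sz{x})$. This proves \eqref{eq:tail}.

Part (b) follows from \eqref{eq:tail} and Thm.~\ref{thm:phases}(a). For (a), note that if $x$ has no exit phase, then by \eqref{eq:tail} the loop diverges on the integer state $\eta^n(x)$ for large $n$. So in a terminating loop, every state has an exit phase, and the computable bound of Thm.~\ref{thm:phases}(a) is a runtime bound. The size bound results from \cite[Thm.~7]{LG23}.\qed

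\subsection{Proof of Thm.~\ref{thm:poly}}

Again, it suffices to compute the runtime bound. Let $p$ be a common multiple of the orders of all roots of unity among the eigenvalues. Consider the chained loop with the update $\eta^p$ and the guard $\bigwedge_{0\le i<p}\varphi(\eta^i(x))$. It is polyhedral and terminating, its runtime is $\lfloor\rc(x)/p\rfloor$, and $D(A^p)\le D(A)$. So we may assume that no eigenvalue except $1$ is a root of unity.

Let $D=D(A)$ and $M=\left(\begin{smallmatrix}A&b\\0&1\end{smallmatrix}\right)$, so that $(\eta^n(x),1)=M^n(x,1)$. For $g\in\GG$ and $n>d$,
\[g(\eta^n(x))=\sum\nolimits_{\lambda,a}c_{\lambda,a}(x)\,n^a\lambda^n.\]
Here, $\lambda$ ranges over the at most $m=d+1$ non-zero eigenvalues of $M$, the $c_{\lambda,a}$ are affine forms over $\QQ(\lambda)$, and $c_{\overline\lambda,a}=\overline{c_{\lambda,a}}$. We set $c_{\lambda,a}=0$ for all other $\lambda$. If $a\ge1$ and $c_{\lambda,a}\ne0$, then $\lambda=1$ or $\lambda$ has a Jordan block of size at least $2$ in $A$. In both cases, $\deg\lambda\le D$.

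All implied constants below are computable from the loop. Up to a fixed denominator, $c_{\lambda,a}(x)$ is an algebraic integer whose conjugates are $O(\sz{x})$. By taking the norm, we see that
\begin{equation}\label{eq:liouville}
c_{\lambda,a}(x)\ne0\quad\text{implies}\quad|c_{\lambda,a}(x)|=\Omega(\sz{x}^{1-\deg\lambda}).
\end{equation}
The \emph{dominant pair} $(\rho,a)$ of $g$ at $x$ is the lexicographically largest $(|\lambda|,a)$ with $c_{\lambda,a}(x)\ne0$. We call $x$ \emph{good} for $g$ if this pair exists and $c_{\rho,a}(x)>0$. The theorem follows from the next two steps.

\paragraph{Step 1: If $x$ is not good for $g$, then $g(\eta^n(x))\le0$ for some $n=O(\sz{x}^D)$.}
If there is no dominant pair, we take $n=d+1$. Otherwise, we write
\begin{equation}\label{eq:dominant}
g(\eta^n(x))=\rho^nn^a(F(n)+E(n))\quad\text{with}\quad F(n)=\sum\nolimits_{|\lambda|=\rho}c_{\lambda,a}(x)\,(\lambda/\rho)^n\in\RR.
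\end{equation}
Let $\mu=\max_{|\lambda|=\rho}|c_{\lambda,a}(x)|$. If $a\ge1$, then $E(n)=O(\sz{x}/n)$ and $\mu=\Omega(\sz{x}^{1-D})$ by \eqref{eq:liouville}. If $a=0$, then $E(n)=O(\sz{x}\beta^n)$ for a computable $\beta<1$ and $\mu=\Omega(\sz{x}^{1-d})$. In both cases, there is an $n_1=O(\sz{x}^D)$ with $n_1>d$ and $|E(n)|\le\mu/(8m)$ for all $n\ge n_1$.

Now we average over $n_1\le n<n_1+\ell$. If $|\zeta|=1$ and $\zeta\ne1$, then the average of $\zeta^n$ has absolute value at most $2/(\ell|\zeta-1|)$. So the average of $F$ is $c_{\rho,a}(x)+O(\mu/\ell)$ with $c_{\rho,a}(x)\le0$, and the average of $F^2=|F|^2$ is $\sum_{|\lambda|=\rho}|c_{\lambda,a}(x)|^2+O(\mu^2/\ell)$. For a computable constant $\ell$, the former is at most $\mu/(4m)$ and the latter is at least $\mu^2/2$. As $|F|\le m\mu$, the average of $|F|$ is then at least $\mu/(2m)$. So the average of $(|F|-F)/2$ is at least $\mu/(8m)$. Hence, $F(n)\le-\mu/(8m)$ and thus $g(\eta^n(x))\le0$ for some $n_1\le n<n_1+\ell$.

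\paragraph{Step 2: If $x$ is good for all $g\in\GG$, then the loop does not terminate.}
Let $q=\sum_iq_it^i\in\ZZ[t]$ with $q(1)=1$, and let $x'=\sum_iq_i\,\eta^i(x)\in\ZZ^d$. As $\eta$ and $g$ are affine, \eqref{eq:dominant} yields
\[g(\eta^n(x'))=\sum_iq_i\,g(\eta^{n+i}(x))=\rho^nn^a\Bigl(\sum_{|\lambda|=\rho}q(\lambda)\,c_{\lambda,a}(x)\,(\lambda/\rho)^n+o(1)\Bigr)\]
for $n\to\infty$. Therefore, the loop diverges on $\eta^n(x')$ for large $n$, provided that for every $g\in\GG$ and its dominant pair $(\rho,a)$ we have
\begin{equation}\label{eq:damp}
q(\rho)\,c_{\rho,a}(x)\;>\sum_{|\lambda|=\rho,\;\lambda\ne\rho}|q(\lambda)\,c_{\lambda,a}(x)|.
\end{equation}

We first achieve \eqref{eq:damp} for all $g$ with $\rho=1$. Recall that $-1$ is not an eigenvalue. Let $U$ be the set of eigenvalues with absolute value $1$ and positive imaginary part. We claim that the group
\[G=\{((\lambda-1)\,h(\lambda))_{\lambda\in U}\mid h\in\ZZ[t]\}\]
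is dense in $\CC^U$. Otherwise, a non-zero $\RR$-linear functional maps $G$ into $\ZZ$. For $h=t^n$, this means that $r(n)=\sum_{\lambda\in U}\re(\beta_\lambda(\lambda-1)\lambda^n)$ is an integer for all $n\in\NN$, where not all $\beta_\lambda\in\CC$ are zero. A bounded integer sequence satisfying a linear recurrence is eventually periodic, say with period $P$. By linear independence of the sequences $\lambda^n$ and $\overline\lambda{}^n$, we get $\beta_\lambda(\lambda-1)(\lambda^P-1)=0$ for all $\lambda\in U$. This is impossible, as $U$ contains no root of unity. By the claim, there is a $q^*=1+(t-1)h\in\ZZ[t]$ that is arbitrarily small on $U$ and on its complex conjugates. We fix such a $q^*$ that satisfies \eqref{eq:damp} whenever $\rho=1$.

Next, by interpolation there is an $h^*\in\RR[t]$ such that $(t-1)h^*$ is $1$ at all positive eigenvalues except $1$, and $0$ at all other eigenvalues. By Dirichlet's theorem on simultaneous approximation, there are integers $k_i\to\infty$ and $h_i\in\ZZ[t]$ of bounded degree such that the coefficients of $h_i-k_ih^*$ tend to $0$. Consider $q=q^*+(t-1)h_i$, which satisfies $q(1)=1$. For $i\to\infty$, we have $q(\rho)\to+\infty$ for all positive eigenvalues $\rho\ne1$, and $q(\lambda)\to q^*(\lambda)$ for all other eigenvalues. So for large $i$, \eqref{eq:damp} holds for all $g\in\GG$.\qed

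\subsection{Proof of Thm.~\ref{thm:lower}}

The upper bound is Thm.~\ref{thm:poly}. For $d=1$, we take $\while{x_1>0}{x_1\leftarrow x_1-1}$. As we can add an unused variable, it remains to consider $d=2D$ with $D\ge1$.

Let $\KK$ be a totally real field of degree $D$, e.g., a subfield of $\QQ(\cos(2\pi/P))$ for a prime $P\equiv1\pmod{2D}$. Let $\mathcal O$ be its ring of integers and let $w_1,\dots,w_D\in\RR$ denote the images of $w\in\KK$ under the embeddings. Choose $\rho\in\mathcal O$ with $\KK=\QQ(\rho)$. After adding an integer and renumbering, we have $\rho_1>\dots>\rho_D>0$. We identify $\mathcal O$ with $\ZZ^D$ via an integral basis. Then
\[\while{\Tr(u)>0\wedge\Tr(v)>0}{(u,v)\leftarrow(\rho(u-v),\;\rho v)}\]
is a polyhedral loop with $2D$ variables. After $n$ iterations, the two traces are $\sum_i\rho_i^n(u_i-nv_i)$ and $\sum_i\rho_i^nv_i$. If $v_1=0$, then $v=0$ and the loop stops at once. If $v_1<0$, then the second trace eventually becomes negative, and if $v_1>0$, then the first one does. So the loop terminates.

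By Dirichlet's unit theorem, the vectors $(\log v_i)_i$ for the squares $v$ of units form a full lattice in the hyperplane where the coordinates sum to $0$. So for every $N\ge1$, there is a $v\in\mathcal O$ with all $v_i>0$, $v_1=\Theta(N^{1-D})$, and $v_i=\Theta(N)$ for $i\ge2$. As $n(\rho_i/\rho_1)^n$ is bounded for $i\ge2$, there is an integer $c$, independent of $N$ and $n$, with $\sum_{i\ge2}n(\rho_i/\rho_1)^nv_i<(c-1)N$. Let $u=cN$. The input $(u,v)$ has size $O(N)$, since all its conjugates are $O(N)$. The second trace is always positive and the first one exceeds $\rho_1^n(N-nv_1)$. So the runtime is at least $N/v_1=\Omega(N^D)$.\qed

\subsection{Proof of Lemma~\ref{lem:late}}

Let $\nu\ge1$ be minimal with $\psi_\nu\ne0$. By (T1), $\|h\theta\|\ge|h|^{-\kappa}$ for all integers $h$ with $|h|\ge2$. Let $p_i/q_i$ be the convergents of $\theta$. Recall that $|q_i\theta-p_i|<1/q_{i+1}$ and $q_{i+2}\ge2q_i$. The former implies $q_{i+1}\le q_i^\kappa$ if $q_i\ge2$. We set $K_0=\kappa(\nu+1)$.

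Given $K\ge K_0$, let $M=\kappa(K+2)+1$. Take two consecutive denominators $q<q'$ of convergents and let $N=\lfloor(q')^{1/M}\rfloor$. We show that a suitable $m$ exists if $q'$ is large. Implied constants may depend on $\theta$, $\psi$, and $K$. Let $J$ be the set of all $q_i$ with $N^{\nu+1}\le q_i\le N^{K+1}$. Then $|J|=O(\log N)$.

\paragraph{Step 1: Exponential sums.}
We claim that there is a $\delta\in(0,1)$ with
\begin{equation}\label{eq:decay}
\frac1N\sum_{N<m\le2N}\ee(h\,\psi(m))=O(N^{-\delta})\qquad\text{for }N^{\nu+1}\le|h|\le N^{M+1}.
\end{equation}
Choose $k$ with $N^{-3/2}\le|h|N^{-\nu-k}<N^{-1/2}$. Then $2\le k\le M+2$. On $[N,2N]$ we have $|h\psi^{(k)}|=\Theta(|h|N^{-\nu-k})$. So (T4) gives the bound $O(N^{-1/(4Q-4)}+N^{3/(4Q-4)-2/Q})$. Both exponents are negative for $Q\ge2$, which proves \eqref{eq:decay}.

\paragraph{Step 2: Equidistribution.}
Let $r\in J$, $H=\lfloor N^{\delta/4}\rfloor$, and let $h_1,h_2,h_3$ be integers of absolute value at most $H$, not all zero. We show that \eqref{eq:decay} applies to $h=h_1q+h_2q'+h_3r$. Clearly, $|h|\le3Hq'\le N^{M+1}$. If $h_1=h_2=0$, then $|h|\ge r\ge N^{\nu+1}$. Otherwise, $w=h_1q+h_2q'$ is non-zero, because $q$ and $q'$ are coprime and $H<q'$. Moreover,
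\[\|w\theta\|\le2H/q'\le N^{1-M}=N^{-\kappa(K+2)}.\]
For large $N$, this excludes $|w|=1$ and implies $|w|\ge N^{K+2}$. Hence, $|h|\ge N^{K+2}-HN^{K+1}\ge N^{\nu+1}$.

So by (T2), the proportion of the $m\in(N,2N]$ where $(q\psi(m),q'\psi(m),r\psi(m))$ lies in a given box of $\TT^3$ is its volume plus $O(N^{-\delta/4})$. By the case $h_3=0$, the same holds for $(q\psi(m),q'\psi(m))$ and boxes of $\TT^2$.

\paragraph{Step 3: Choice of $m$.}
Let $\varepsilon$ and $\varepsilon'$ be the errors $q_i\theta-p_i$ of the convergents with the denominators $q$ and $q'$. Then $|\varepsilon|,|\varepsilon'|\le1/q'$ and $q\varepsilon'-q'\varepsilon=\pm1$. Let $\tau=1/(4y^2)$. We want $\alpha=\psi(m)$ to satisfy
\begin{gather}
\|q\alpha+q'\varepsilon\|\le\tau\quad\text{and}\quad\|q'\alpha+q'\varepsilon'\|\le\tau,\label{eq:hit}\\
\|r\alpha\|>2/\sqrt y\quad\text{for all }r\in J.\label{eq:miss}
\end{gather}
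By Step~2, the proportion of the $m$ that satisfy \eqref{eq:hit} is $4\tau^2+O(N^{-\delta/4})$. The proportion that satisfies \eqref{eq:hit} and violates \eqref{eq:miss} is at most $|J|\cdot(16\tau^2/\sqrt y+O(N^{-\delta/4}))$. As $\sqrt y=\lceil\log N\rceil^2$, these proportions are $(4+o(1))\tau^2$ and $o(\tau^2)$. So for large $N$, some $m$ satisfies both conditions.

\paragraph{Step 4: There is no early hit.}
Assume that $\Delta(n)\le1/y$ for some $0\le n\le N^K$, and let $X=n+N^{K_0}$. Choose $i$ with $q_i\le X\sqrt y<q_{i+1}$. For large $N$, we have $2\le q_i\le N^{K+1}$ and $q_i^\kappa\ge q_{i+1}>N^{K_0}$. Thus, $q_i\in J$. But
\[\|q_i\alpha\|\;\le\;q_i\,\|n\theta+\alpha\|+n\,\|q_i\theta\|\;\le\;\frac{q_i}{yX}+\frac{X}{q_{i+1}}\;\le\;\frac2{\sqrt y},\]
which contradicts \eqref{eq:miss}.

\paragraph{Step 5: There is a late hit.}
Write $(q',-\alpha)=a\cdot(q,\varepsilon)+a'\cdot(q',\varepsilon')$ with $a,a'\in\RR$. By Cramer's rule, $a=\pm(q'\alpha+q'\varepsilon')$ and $a'=\mp(q\alpha+q'\varepsilon)$. By \eqref{eq:hit}, both are within $\tau$ of integers. Rounding them yields a vector $(n,n\theta-l)$ with $n,l\in\ZZ$,
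\[|n-q'|\le2\tau q',\qquad\text{and}\qquad|n\theta-l+\alpha|\le2\tau/q'.\]
Hence, $n\ge q'/2>N^K$ and $n+N^{K_0}\le2q'$, which gives $\Delta(n)\le4\tau=1/y^2$.\qed

\subsection{Proof of Thm.~\ref{thm:dich}}

If $\eta$ is periodic real or semisimple, then so is $\eta^+$, and (ii) follows from Thm.~\ref{thm:sep}(b). Now let $\eta$ be neither periodic real nor semisimple.

\paragraph{The guard.}
Applying \eqref{eq:closed} to both sides of $g(\eta^n(\eta(x)))=g(\eta^{n+1}(x))$ shows that for every base $b$,
\[\sum\nolimits_a\alpha_{b,a}(\eta(x))\,n^a=b\cdot\sum\nolimits_a\alpha_{b,a}(x)\,(n+1)^a.\]
Let $a$ be the largest exponent that occurs with $b$. By comparing coefficients, we get $\alpha_{b,a}\circ\eta=b\,\alpha_{b,a}$. If $a\ge1$, we also get $\alpha_{b,a-1}\circ\eta=b\,(\alpha_{b,a-1}+a\,\alpha_{b,a})$, where a missing coefficient is $0$. By assumption, the closed form of some variable has a base $\lambda$ without real powers, and the closed form of some variable has a base $b$ with $a\ge1$. So there are $z,u,v\in\Alg[x]$ with $z\ne0$, $u\ne0$, and
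\[z\circ\eta=\lambda z,\qquad u\circ\eta=bu,\qquad v\circ\eta=b(v+u).\]
The set of states with $z(x)u(x)\ne0$ is invariant under $\eta$. On this set, we define
\[\zeta(x)=z(x)/\overline{z(x)}\qquad\text{and}\qquad c(x)=\re(v(x)/u(x)).\]
Then $c(\eta(x))=c(x)+1$ and $\zeta(\eta(x))=\ee(\theta)\,\zeta(x)$, where $\ee(\theta)=\lambda/\overline\lambda$ is algebraic and not a root of unity. Let $\varphi$ express the semialgebraic condition
\[z(x)\,u(x)\ne0\quad\wedge\quad y_1\cdot(c(x)+y_2)\cdot|\zeta(x)-1|>1.\]

\paragraph{The inputs.}
Fix $x^*\in\ZZ^d$ with $z(x^*)u(x^*)\ne0$ and let $x(t)=x^*+t\,(\eta(x^*)-x^*)$. For large real $t$, we have $z(x(t))\,u(x(t))\ne0$, and both $c(x(t))$ and $\zeta(x(t))$ are rational functions of $t$. The latter has absolute value $1$, and it is not constant, because its values at $0$ and $1$ differ by the factor $\ee(\theta)$. By taking a logarithm near $t=\infty$, we obtain $\zeta(x(t))=\ee(\psi(t))$ for large $t$, where $\psi$ is as in Lemma~\ref{lem:late}.

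For $K\ge K_0$, let $N$, $m$, and $y$ be given by that lemma, and consider the input
\[x=x(m),\qquad y_1=y,\qquad y_2=N^{K_0}-\lfloor c(x(m))\rfloor.\]
For large $N$, its size is at most $N^{K_1}$, where $K_1$ does not depend on $K$. After $n$ iterations, $c(x)+y_2$ is between $n+N^{K_0}$ and $2(n+N^{K_0})$, and $\zeta(x)=\ee(n\theta+\psi(m))$. Since $4\|t\|\le|\ee(t)-1|\le2\pi\|t\|$, the product in the guard is between $4y\Delta(n)$ and $4\pi y\Delta(n)$. So the guard holds for all $n\le N^K$, and if $y\ge4\pi$, then it fails for some larger $n$. As $K$ is arbitrary, (ii) is false.\qed

\subsection{Proof of Thm.~\ref{thm:barrier}}

It is well known that the units of $\ZZ[\xi]$ are the numbers $\pm\lambda^k$ with $k\in\ZZ$, where $\lambda$ has infinite order. As $\mathrm{Nm}(\lambda)=1$ and $\mathrm{Nm}(-1)=-1$, we have $\mathrm{Nm}(z)=1$ iff $z=\lambda^k$ for some $k$. The non-real cubic field $\QQ(\xi)$ meets $\RR$ in $\QQ$. So a real power of $\lambda$ would be a rational unit, i.e., $\pm1$. Hence, $\ee(\theta_0)=\lambda/\overline\lambda$ is not a root of unity and $\theta_0$ is irrational.

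The loop stops at once unless $z=\lambda^k$ and $x_5>0$. In this case, after $n$ iterations the guard is equivalent to
\[(x_4+n)\cdot x_5\cdot|\ee((k+n)\theta_0)-1|>1.\]
Unbounded partial quotients mean that $\liminf_{n\to\infty}n\|n\theta_0\|=0$. Then this inequation fails for some $n$, so the loop terminates.

Now assume that the loop has a polynomial runtime bound, and consider the inputs with $k=x_4=1$ and $x_5=y\ge2$. Then there is a $C\ge1$ such that for every $y\ge2$, some $n$ with $1\le n\le y^C$ satisfies $n\|n\theta_0\|\le1/y\le n^{-1/C}$. As $\theta_0$ is irrational, infinitely many different $n$ arise for $y\to\infty$. So the irrationality exponent of $\theta_0$ is at least $2+1/C$.\qed

\end{document}
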